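\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}

\title[Sums of trefoil surgeries and symplectic 4-manifolds]{Sums of trefoil surgeries that lie in no closed symplectic 4-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

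\begin{document}

\begin{abstract}
Daemi, Lidman and Miller Eismeier used instantons to find infinitely many rational homology spheres with no embedding in a closed symplectic 4-manifold. We give a short proof of this theorem without instantons, using a finite cover, correction terms and a Casson--Gordon signature. We also reprove their theorem on L-spaces with no definite filling, using one compact moduli space and no gluing theory.
\end{abstract}

\maketitle

\begin{introtheorem}[\cite{DLM}]\label{thm:symplectic}
Infinitely many rational homology 3-spheres admit no smooth embedding in any closed symplectic 4-manifold.
\end{introtheorem}

We prove this with a new family of examples. Let $K$ be the right-handed trefoil, let $P={-}S^3_1(K)$ be the Poincar\'e sphere, and put
\[
M_2=S^3_2(K)\,\#\,S^3_2(K),\qquad M_3=S^3_3(K)\,\#\,S^3_{3/2}(K).
\]
The examples are
\[
Y_n=M_2\,\#\,{-}M_3\,\#\,n(P\,\#\,{-}P),\qquad n\ge 0 .
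\]
Their prime decompositions tell them apart. They are L-spaces: the surgeries with slopes $1,2,3$ are elliptic, and slope $3/2$ lies in a surgery triangle with slopes $1$ and $2$ \cite[Section 2]{OSzLens}.

As in \cite{DLM}, the only input from symplectic topology is the following theorem of Mukherjee \cite[Theorem 1.2]{Muk}, whose second assertion goes back to Ozsv\'ath and Szab\'o \cite{OSzSymp}.
\begin{itemize}
\item[$(*)$] \emph{An L-space embedded in a closed connected symplectic 4-manifold separates it, and one of the two sides is negative-definite.}
\end{itemize}
Here and below, 4-manifolds are smooth, compact and oriented, and negative-definite means $b^+=0$. In \cite{DLM}, Theorem~\ref{thm:symplectic} is deduced from $(*)$ and the next result. We give a separate proof of it as well, and so also recover the original examples. Let $O={-}S^3_2(K)$, an elliptic manifold with $|\pi_1(O)|=48$.

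\begin{introtheorem}[\cite{DLM}]\label{thm:definite}
If $m\ge1$ and $k>8m$, then the L-space $mP\,\#\,{-}kO$ bounds no definite 4-manifold of either sign.
\end{introtheorem}

Theorem~\ref{thm:symplectic} takes three steps. Suppose that $Y_n$ embeds, and let $X$ be the negative-definite side. In Section~\ref{sec:cover}, a finite cover shows that $H_1(Y_n)\to H_1(X)$ is onto. In Section~\ref{sec:d}, correction terms force $H_1(X)\cong\Z/6$. In Section~\ref{sec:CG}, a character of order $2$ rules out $\partial X=Y_n$, and one of order $3$ rules out $\partial X={-}Y_n$. The first step is what makes instantons unnecessary, because it gives the bound on $H_1(X)$ that a signature argument needs.

Theorem~\ref{thm:definite} allows arbitrary $H_1$, and for it we do use instantons, in Section~\ref{sec:orbifold}. That section plays no part in the proof of Theorem~\ref{thm:symplectic}. Our moduli space is compact, so we need no cylindrical ends, gluing theory, holonomy perturbations, Chern--Simons invariants or classification of instantons on $\R\times P$.

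The ingredients have the following history. The covering step adapts an argument of Kotschick, Morgan and Taubes for connected sums \cite{KMT}. Unimodular overlattices are combined with correction terms in \cite{OwSt,Lar,GL}, and the signature estimate follows Casson and Gordon \cite{CG86}. The first 3-manifolds known to have no definite filling appear in \cite{NST,GL}. The orbifold and bundle in Section~\ref{sec:orbifold} are those of Fintushel and Stern \cite{FS}, and the compactness argument is Furuta's \cite{Fur}; see also \cite{HK}. Those papers count reducibles modulo $2$, under hypotheses on 2-torsion which are not available here. We count them with signs, as Donaldson did on closed manifolds \cite{Don87}, but we compare the signs by quaternionic linear algebra instead of excision.

\section{The covering argument}\label{sec:cover}
We begin by applying $(*)$ twice.

\begin{proposition}\label{prop:cover}
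If an L-space $Y$ embeds in a closed symplectic 4-manifold, then $Y$ or $-Y$ bounds a negative-definite 4-manifold $X$ with $H_1(X,\partial X)=0$.
\end{proposition}

\begin{proof}
We may take the symplectic manifold $Z$ to be connected. By $(*)$ we have $Z=X\cup_Y X'$ with $b^+(X)=0$, so $b^+(X')=b^+(Z)>0$. Suppose that $H_1(X,Y)\cong H_1(Z,X')$ is nonzero. Then there are surjections $H_1(Z)\to H_1(Z,X')\to\Z/q$ for some $q\ge2$. The associated cover of $Z$ is closed, connected and symplectic, and it contains $q$ disjoint copies of $X'$. The boundary of one of them is a copy of $Y$ with $b^+>0$ on both sides, contrary to $(*)$.
\end{proof}

\section{The $d$-invariant argument}\label{sec:d}
This section contains one application of correction terms for each of the two theorems.

\begin{proposition}\label{prop:six}
If $X$ is negative-definite, $\partial X=\pm Y_n$ and $H_1(X,\partial X)=0$, then $H_1(X)\cong\Z/6$.
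\end{proposition}

\begin{proposition}\label{prop:neg}
For $m\geq 1$ and $k>8m$, no negative-definite 4-manifold has boundary $mP\,\#\,{-}kO$.
\end{proposition}

Let $X$ be negative-definite with boundary a rational homology sphere. Write $\Lambda$ for the positive-definite lattice $(H_2(X)/\mathrm{Tors},-Q_X)$ and $r$ for its rank. An element $c\in\Lambda^*$ is \emph{characteristic} if $c\cdot x\equiv x\cdot x \pmod 2$ for all $x\in\Lambda$. We then put $\delta(c)=(r-|c|^2)/4$. We use two standard facts.
\begin{itemize}
\item[(A)] For each characteristic $c$, some $d$-invariant of $\partial X$ lies in $\delta(c)+2\Z_{\ge0}$ \cite[Theorems 1.2 and 9.6]{OSzd}.
\item[(B)] In a positive-definite unimodular lattice of rank $r$, all characteristic vectors have $|c|^2\equiv r\pmod 8$. The least value of $|c|^2$ is at most $r$, with equality only for $\Z^r$ \cite{Elk}.
\end{itemize}

\begin{lemma}\label{lem:d}
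We have $d(P)=2$, and the $d$-invariants of $-O$ are $-\frac74$ and $-\frac14$. Every $d$-invariant of $\pm Y_n$ has the form $u+v$ with $u\in\{0,\pm\frac32\}$ and $v\in\{0,\pm\frac43\}$.
\end{lemma}

\begin{proof}
The trefoil has $V_0=1$ and $V_j=0$ for $j>0$. So the surgery formula \cite[Proposition 1.6]{NW} says that $d(S^3_{p/q}(K),i)$, for $0\le i<p$, is obtained from the value for the unknot by subtracting $2$ if $i<q$, and is equal to it otherwise. This gives the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
p/q & 1 & 2 & 3 & 3/2\\ \hline
\text{unknot} & 0 & \frac14,\ -\frac14 & \frac12,\ -\frac16,\ -\frac16 & \frac16,\ \frac16,\ -\frac12\\
K & -2 & -\frac74,\ -\frac14 & -\frac32,\ -\frac16,\ -\frac16 & -\frac{11}6,\ -\frac{11}6,\ -\frac12
\end{array}
\]
By additivity, the values for $M_2$ are $-2$ and $-2\pm\frac32$, and those for $M_3$ are $-2$ and $-2\pm\frac43$. The lemma follows, since reversing orientation negates $d$.
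\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:six}]
Since $H_1(X,\partial X)=0$, the group $H_2(X)\cong H^2(X,\partial X)$ is free and $H_1(X)$ is finite. Also $H_2(X,\partial X)\cong H^2(X)\cong\Lambda^*\oplus H_1(X)$. The exact sequence
\[
0\to H_2(X)\to H_2(X,\partial X)\to H_1(\partial X)\to H_1(X)\to0
\]
therefore gives $36=|\Lambda^*/\Lambda|\cdot|H_1(X)|^2$. So we must show that $\Lambda$ is unimodular.

Let $p\in\{2,3\}$. If $p$ divides $|H_1(X)|$, the $p$-part of $\Lambda^*/\Lambda$ is zero. Otherwise the sequence identifies it with $H_1(M_p)\cong(\Z/p)^2$. Its $\Q/\Z$-valued pairing is then the linking form $\langle\frac1p\rangle\oplus\langle-\frac1p\rangle$, which has an isotropic element of order $p$. Adjoining these elements to $\Lambda$ gives an integral unimodular lattice $U$ with $\Lambda\subset U\subset\Lambda^*$.

A characteristic vector $c$ of $U$ is characteristic for $\Lambda$, and $\delta(c)\in2\Z$ by (B). By Lemma~\ref{lem:d}, the only integer among the $d$-invariants of $\partial X$ is $0$. Hence $\delta(c)\le0$ by (A), and so $U=\Z^r$ by (B).

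Suppose that $\Lambda\ne U$. Then $\Lambda$ lies in the kernel of a surjection $\Z^r\to\Z/p$ with $p\in\{2,3\}$. After permuting the standard basis vectors $e_i$ and changing their signs, this surjection is $x\mapsto x_1+\dots+x_j$ for some $j\ge1$. Thus $\frac1p(e_1+\dots+e_j)\in\Lambda^*$, and for $0\le i\le j$ the vector
\[
c_i=(e_1+\dots+e_r)-\tfrac2p(e_1+\dots+e_j)-2(e_1+\dots+e_i)
\]
is characteristic for $\Lambda$. We compute
\[
\delta(c_i)=\frac{j(p-1)}{p^2}-\frac{2i}{p}.
\]
This is positive for $i=0$, negative for $i=j$, and decreases in steps of $2/p\le1$. So some $\delta(c_i)$ lies in $(0,1]$. By (A), $\partial X$ has a $d$-invariant that lies in both $p^{-2}\Z$ and $(0,1]+2\Z_{\geq 0}$. But by Lemma~\ref{lem:d}, a positive $d$-invariant in $p^{-2}\Z$ is $\frac32$ or $\frac43$. This contradiction shows that $\Lambda=U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
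Suppose that $X$ is such a manifold. We double its lattice, as in \cite{GL}. The group $\Lambda^*/\Lambda$ is a subquotient of $H_1(\partial X)\cong(\Z/2)^k$, so $2\Lambda^*\subset\Lambda$. It follows that $\{(x,y)\in\Lambda^*\oplus\Lambda^*: x-y\in\Lambda\}$ is an integral lattice. It is unimodular, since it contains $\Lambda\oplus\Lambda$ with index $\det\Lambda$. By (B) it has a characteristic vector $(c,c')$ with $\delta(c)+\delta(c')\ge0$. By (A), some $d$-invariant of $\partial X$ is non-negative. But Lemma~\ref{lem:d} bounds them all above by $2m-k/4<0$.
\end{proof}

\section{The Casson--Gordon argument}\label{sec:CG}
We now use the characters of $H_1(X)\cong\Z/6$ to reach a contradiction.

\begin{proposition}\label{prop:CG}
There is no negative-definite 4-manifold $X$ with $\partial X=\pm Y_n$ and $H_1(X,\partial X)=0$.
\end{proposition}

Let $Y$ be a closed oriented 3-manifold, let $\chi\in H^1(Y;\Z/p)$, and put $\omega=e^{2\pi i/p}$. We recall the properties of the Casson--Gordon signature $\sigma(Y,\chi)$ from \cite{CG78} and \cite[Section 2.2]{FG}. It is additive under connected sum, is zero for $\chi=0$, and is unchanged when $\chi$ is negated. If $\chi$ extends over a 4-manifold $X$ with $\partial X=Y$, then
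\begin{equation}\label{eq:defect}
\sigma(Y,\chi)=\sigma_\chi(X)-\sigma(X),
\end{equation}
where $\sigma_\chi(X)$ is the signature of $H_2(X;\C_\chi)$ and $\C_\chi$ is the local system with holonomy $\omega^\chi$. Suppose that $Y$ is integral surgery on an oriented link $J$ with linking matrix $(a_{ij})$, and that $\chi$ sends every meridian to $1$. Then \cite[Lemma 3.1]{CG78}, in the sign convention of \cite[Proposition 2.4]{FG}, gives
\begin{equation}\label{eq:surgery}
\sigma(Y,\chi)=\sigma_J(\omega)-\sign(a_{ij})+\frac{2(p-1)}{p^2}\sum_{i,j}a_{ij},
\end{equation}
where $\sigma_J$ is the Levine--Tristram signature.

\begin{lemma}\label{lem:CG}
Let $p\in\{2,3\}$. If $\chi\in H^1(M_p;\Z/p)$ is nonzero on both summands, then $\sigma(M_p,\chi)=-4$.
\end{lemma}

\begin{proof}
On each summand we may assume that $\chi$ sends the meridian of $K$ to $1$. For both values of $p$ we have $\sigma_K(\omega)=-2$. So \eqref{eq:surgery} gives $-2-1+1=-2$ for $S^3_2(K)$, and $-2-1+\frac43=-\frac53$ for $S^3_3(K)$.

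The manifold $S^3_{3/2}(K)$ is surgery on the connected sum $J$ of $K$ and a positive Hopf link, with linking matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Both meridians map to $1\in\Z/3$, and $\sigma_J(\omega)=-3$. So \eqref{eq:surgery} gives $-3-2+\frac83=-\frac73$. For each $p$, the two contributions add up to $-4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:CG}]
Take $p=2$ if $\partial X=Y_n$, and $p=3$ if $\partial X={-}Y_n$. In either case $\partial X=M_p\,\#\,Y'$ with $H^1(Y';\Z/p)=0$. By Proposition~\ref{prop:six} there is a nonzero $\chi\in H^1(X;\Z/p)$. It is nonzero on $M_p$, because $H_1(\partial X)\to H_1(X)$ is onto.

Let $\beta$ be the Bockstein. The class $\chi\cup\beta\chi$ is defined on $X$, so it evaluates to zero on $\partial X$. Each summand of $M_p$ has $H_1\cong\Z/p$, so by Poincar\'e duality it contributes a nonzero amount exactly when $\chi$ is nonzero on it. Thus $\chi$ is nonzero on both summands, and $\sigma(\partial X,\chi)=-4$ by Lemma~\ref{lem:CG}.

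On the other hand, the twisted cellular chain complex of $X$ is defined over $\Z[\omega]$, and modulo $1-\omega$ it becomes $C_*(X;\F_p)$. Reduction cannot increase the rank of a matrix. Since $H_2(X)\cong\Z^r$ and $H_1(X)\cong\Z/6$, we get
\[
\dim H_2(X;\C_\chi)\le\dim H_2(X;\F_p)=r+1 .
\]
As $\sigma(X)=-r$, equation \eqref{eq:defect} gives $\sigma(\partial X,\chi)\ge-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symplectic}]
Apply Propositions~\ref{prop:cover} and~\ref{prop:CG} to the L-spaces $Y_n$.
\end{proof}

\section{The orbifold argument}\label{sec:orbifold}
Theorem~\ref{thm:definite} follows from Proposition~\ref{prop:neg} and the following statement.

\begin{proposition}\label{prop:pos}
For $m\ge1$ and $k\ge0$, no positive-definite 4-manifold has boundary $mP\,\#\,{-}kO$.
\end{proposition}

Suppose that $X$ is such a manifold. Surgery on loops makes $b_1(X)=0$ and keeps $X$ definite. We will build from $X$ a compact oriented 1-manifold whose boundary is nonempty and consists of points of one sign.

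\subsection{A compact moduli space}
The manifold $P$ bounds the negative-definite $E_8$ plumbing. Collapsing the three arms of the plumbing gives an orbifold $N$, the disk bundle of the Seifert fibration of $P$ over $S=S^2(2,3,5)$. Its singular points are modelled on $\C^2/\mu_q$ for $q=2,3,5$, where $\zeta\in\mu_q$ acts by $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$ and $S=\{w=0\}$. We have $S\cdot S=-2+\frac12+\frac23+\frac45=-\frac1{30}$.

Glue to $-X$ the boundary connected sum of $N$, $m-1$ copies of the $E_8$ plumbing, and $k$ cones on $-O$. The result is a closed orbifold $W$ with $b_1=b^+=0$. Its singular points are isolated, and their groups have order at most $48$. Let $L$ be the orbifold line bundle with a section vanishing transversely along $S$. It is trivial away from $S$, and $\zeta\in\mu_q$ acts on its fibre by $\zeta^{-1}$. All Chern classes below are rational. The class $e=c_1(L)$ has $e^2=-\frac1{30}$.

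Fix a metric on $W$, and put $E=L\oplus\C$ and $\g=\mathfrak{su}(E)$. Let $\cA$ be the affine space of unitary connections on $E$ inducing a fixed connection on $\det E$, and let $\cG$ be the group of determinant-one gauge transformations, with the usual Sobolev completions. Writing $F_A$ for the trace-free curvature, set
\[
\cM=\{A\in\cA: F_A^+=0\}/\cG .
\]
Hodge theory, the slice theorem and Uhlenbeck's compactness theorem hold on $W$, by working equivariantly in orbifold charts \cite{FS,Fur}.

\begin{lemma}\label{lem:compact}
The space $\cM$ is compact.
\end{lemma}

\begin{proof}
Each instanton has charge $\frac1{8\pi^2}\|F_A\|^2=-\frac14e^2=\frac1{120}$. By Uhlenbeck's theorem, a sequence in $\cM$ has a convergent subsequence unless curvature concentrates at some point $x$. The charge that concentrates in an orbifold chart at $x$ is a positive integer. On $W$ this is at least $1/|\Gamma_x|\ge\frac1{48}$, where $\Gamma_x$ is the group at $x$. That exceeds the total charge.
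\end{proof}

A connection $A\in\cA$ is \emph{reducible} if it preserves an orthogonal splitting $E=L_1^A\oplus L_2^A$ into line bundles. Its stabilizer is then a circle, since $\g$ admits no flat connection. All other connections have stabilizer $\pm1$. For a bundle $V$ with a metric connection, write $D_V$ for the coupled operator
\[
d^*\oplus d^+\colon\Omega^1(V)\to\Omega^0(V)\oplus\Omega^+(V).
\]

\begin{lemma}\label{lem:index}
The summands of a reducible $A\in\cA$ can be ordered so that $c_1(L_1^A)=e$ and $c_1(L_2^A)=0$. For any two reducibles $A$ and $B$, ordered in this way, $D_{\Hom(L_2^B,L_1^A)}$ has complex index $1$.
\end{lemma}

\begin{proof}
An orbifold line bundle on $S$ with isotropy weights $w_2,w_3,w_5$ has degree congruent to $\frac{w_2}2+\frac{w_3}3+\frac{w_5}5$ modulo $\Z$. In particular $c_1(L_2^A)\cdot e\in\frac1{30}\Z$, so $c_1(L_2^A)=se+y$ with $s\in\Z$ and $y\cdot e=0$. Then
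\[
0=c_2(E)=\big((1-s)e-y\big)\cdot(se+y)=\tfrac1{30}s(s-1)+(-y^2).
\]
Both terms are non-negative. Hence $y=0$ and $s\in\{0,1\}$, and we order the summands so that $s=0$.

Now $L_2^A$ has degree zero on $S$. Since $2,3,5$ are pairwise coprime, its isotropy along $S$ is trivial. Its isotropy elsewhere is trivial because that of $E$ is. Therefore $\Hom(L_2^B,L_1^A)\cong L\otimes(L_2^A\otimes L_2^B)^{-1}$ has the same Chern class and isotropy as $L$.

By Kawasaki's index theorem \cite{Kaw}, these data determine the index. Comparing with the untwisted operator, which has index $-1$, the theorem gives
\[
\ind_\C D_L=-1-e^2+\sum_x\frac1{|\Gamma_x|}\sum_{1\ne g\in\Gamma_x}\big(\tr(g|L_x)-1\big)\,\tau(g),
\]
where $\tau(g)=\big(\tr(g|\Lambda^1)-1-\tr(g|\Lambda^+)\big)/\det(1-g|\Lambda^1)$. Only the three singular points on $S$ contribute. There $g=e^{i\theta}$ acts through $SU(2)$, and so trivially on $\Lambda^+$. Thus
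\[
\tau(g)=\frac{4\cos\theta-4}{4(1-\cos\theta)^2}=\frac1{\cos\theta-1},
\]
and each term $(e^{-i\theta}-1)\tau(g)$ has real part $1$. The index is therefore $-1+\frac1{30}+\frac12+\frac23+\frac45=1$.
\end{proof}

\subsection{Counting boundary points}
For a reducible $A$, let $\xi_A\in\Omega^0(\g)$ be the parallel section acting by $i$ on $L_1^A$ and by $-i$ on $L_2^A$. The operator $D_A=d_A^*\oplus d_A^+$ on $\g$ respects the splitting $\g=\R\xi_A\oplus\xi_A^\perp$. On the first summand it is injective with cokernel $\R\xi_A$. On the second it is complex-linear for left multiplication by $\xi_A$. The vector $\xi_A$ and this complex structure orient the determinant line of $D_A$. We call this the \emph{standard orientation} at $A$.

\begin{lemma}\label{lem:orient}
The determinant line bundle of the family $D_A$ over $\cA$ has a $\cG$-invariant orientation which is standard at every reducible.
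\end{lemma}

\begin{proof}
A complex structure on a Fredholm operator orients its determinant line, continuously in families. Conjugating the complex structure on a summand of complex index $j$ multiplies the orientation by $(-1)^j$. (This rule also underlies the sign comparisons in \cite{Don87,JTU}.) We apply it to a family indexed by \emph{pairs} of connections.

The bundle $V=\R1\oplus\g\subset\End(E)$ is a bundle of quaternion algebras. For $A,B\in\cA$, the formula
\[
\phi\mapsto\nabla_A\circ\phi-\phi\circ\nabla_B=d_A\phi+\phi\,(A-B)
\]
defines a metric connection on $V$. Let $D_{A,B}$ be the resulting operator $D_V$. Orient its determinant line over the contractible space $\cA\times\cA$.

If $A$ is reducible, left multiplication by $\xi_A$ is a parallel complex structure on $V$ for \emph{every} $B$. So along $\{A\}\times\cA$ it gives the chosen orientation times a constant sign $\lambda(A)$. Likewise, if $B$ is reducible, right multiplication by $\xi_B$ gives a constant sign $\rho(B)$ along $\cA\times\{B\}$.

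When $A$ and $B$ are both reducible, the two complex structures commute. They give a parallel splitting $V=V_+\oplus V_-$, and they agree on $V_+$ and are opposite on $V_-$. Restriction to $L_2^B$ is an isomorphism $V\to\Hom(L_2^B,E)$, since nonzero quaternions are invertible. It takes $V_+$ to $\Hom(L_2^B,L_2^A)$ and $V_-$ to $\Hom(L_2^B,L_1^A)$. By Lemma~\ref{lem:index}, the operator on $V_-$ has complex index $1$, so
\[
\lambda(A)=-\rho(B)\qquad\text{for all reducible $A$ and $B$.}
\]
Hence $\lambda$ is constant.

On the diagonal, $D_{A,A}=D_\R\oplus D_A$, where $D_\R$ is a fixed injective operator with cokernel $\R1$. So we have oriented $\det D_A$ over $\cA$. At a reducible, $V_+$ has the complex-oriented basis $(1,\xi_A)$, and $V_-=\xi_A^\perp$. Our orientation therefore differs from the standard one by $\lambda(A)$ times a universal sign. After an overall change of sign, it is standard at every reducible. Finally, a gauge transformation carries standard orientations to standard orientations. It thus preserves our orientation at one point of $\cA$, and hence everywhere.
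\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
Since $b^+(W)=0$, Hodge theory gives an instanton preserving the splitting $L\oplus\C$. So $\cM$ contains a reducible.

Let $A$ be any reducible instanton, and write $\xi=\xi_A$. Near $[A]$, the space $\cM$ is the quotient by $S^1$ of the zero set of
\[
a\mapsto d_A^+a+(a\wedge a)^+,\qquad a\in\ker d_A^* .
\]
The derivative at $0$ is an isomorphism on the $\R\xi$ part, because $b_1=b^+=0$. So the reducibles in $\cM$ are isolated from one another, and by Lemma~\ref{lem:compact} they are finite in number. On the $\xi^\perp$ part the derivative is complex-linear of index $1$, by Lemma~\ref{lem:index}.

We make the usual finite-dimensional perturbations \cite{Don83}. In the slice at each reducible, choose a small finite-rank complex-linear map on the $\xi^\perp$ part which makes the derivative onto. Multiply it by a cutoff function of $\|a\|$ and add it to the equation. This term is $S^1$-equivariant and vanishes on reducibles, so the reducible solutions are unchanged. Near each of them, the zero set is now modelled on $\C/S^1=[0,\infty)$. Away from the reducibles, add a small generic combination of finitely many cut-off sections spanning the cokernels. Fredholm maps are locally proper and $\cM$ is compact, so for small perturbations the zero set $\cM'$ in a fixed small neighbourhood of $\cM$ is still compact. Thus $\cM'$ is a compact 1-manifold whose boundary is the set of reducibles. Its linearized operators differ from the $D_A$ by compact operators, so Lemma~\ref{lem:orient} orients it.

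It remains to see that all boundary points have the same sign. Parametrize $\cM'$ near a reducible by $A_t=A+ta+O(t^2)$ for $t\ge0$, where $0\ne a\in\Omega^1(\xi^\perp)$. At $t=0$ the linearized operator has kernel spanned by $(a,\xi a)$ and cokernel spanned by $\xi$, and these bases give the standard orientation. Since $a$ anticommutes with $\xi$, the component of the operator at $A_t$ along this cokernel is
\[
b\mapsto\langle d_{A_t}^*b,\xi\rangle=\langle b,t[a,\xi]\rangle+O(t^2)=-2t\langle b,\xi a\rangle+O(t^2).
\]
So for small $t>0$, to leading order, it sends $\xi a$ to a negative multiple of $\xi$ and kills the inward tangent vector $a$. This description is the same at every reducible. Hence the orientation of $\cM'$ points inward at all boundary points, or outward at all of them. This is impossible for a compact oriented 1-manifold with nonempty boundary.
\end{proof}

\begin{thebibliography}{DLME24}

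\bibitem[CG78]{CG78} A. J. Casson and C. McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part 2 (1978), 39--53.

\bibitem[CG86]{CG86} A. J. Casson and C. McA. Gordon, \emph{Cobordism of classical knots}, \`A la recherche de la topologie perdue, Progr. Math. \textbf{62} (1986), 181--199.

\bibitem[DLME24]{DLM} A. Daemi, T. Lidman and M. Miller Eismeier, \emph{3-manifolds without any embedding in symplectic 4-manifolds}, Geom. Topol. \textbf{28} (2024), 3357--3372.

\bibitem[Don83]{Don83} S. K. Donaldson, \emph{An application of gauge theory to four-dimensional topology}, J. Differential Geom. \textbf{18} (1983), 279--315.

\bibitem[Don87]{Don87} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem[Elk95]{Elk} N. D. Elkies, \emph{A characterization of the $\Z^n$ lattice}, Math. Res. Lett. \textbf{2} (1995), 321--326.

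\bibitem[FG03]{FG} V. Florens and P. M. Gilmer, \emph{On the slice genus of links}, Algebr. Geom. Topol. \textbf{3} (2003), 905--920.

\bibitem[FS85]{FS} R. Fintushel and R. J. Stern, \emph{Pseudofree orbifolds}, Ann. of Math. \textbf{122} (1985), 335--364.

\bibitem[Fur90]{Fur} M. Furuta, \emph{Homology cobordism group of homology 3-spheres}, Invent. Math. \textbf{100} (1990), 339--355.

\bibitem[GL20]{GL} M. Golla and K. Larson, \emph{3-manifolds that bound no definite 4-manifold}, arXiv:2012.12929.

\bibitem[HK10]{HK} M. Hedden and P. Kirk, \emph{Chern--Simons invariants, $SO(3)$ instantons, and $\Z/2$-homology cobordism}, arXiv:1009.5365.

\bibitem[JTU18]{JTU} D. Joyce, Y. Tanaka and M. Upmeier, \emph{On orientations for gauge-theoretic moduli spaces}, arXiv:1811.01096.

\bibitem[Kaw81]{Kaw} T. Kawasaki, \emph{The index of elliptic operators over $V$-manifolds}, Nagoya Math. J. \textbf{84} (1981), 135--157.

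\bibitem[KMT95]{KMT} D. Kotschick, J. W. Morgan and C. H. Taubes, \emph{Four-manifolds without symplectic structures but with nontrivial Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 119--124.

\bibitem[Lar18]{Lar} K. Larson, \emph{Lattices and correction terms}, arXiv:1807.05098.

\bibitem[Muk20]{Muk} A. Mukherjee, \emph{A note on embeddings of 3-manifolds in symplectic 4-manifolds}, arXiv:2010.03681.

\bibitem[NST24]{NST} Y. Nozaki, K. Sato and M. Taniguchi, \emph{Filtered instanton Floer homology and the homology cobordism group}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[NW15]{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem[OS12]{OwSt} B. Owens and S. Strle, \emph{A characterization of the $\Z^n\oplus\Z(\delta)$ lattice and definite nonunimodular intersection forms}, Amer. J. Math. \textbf{134} (2012), 891--913.

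\bibitem[OSz03]{OSzd} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[OSz04]{OSzSymp} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangle invariants and symplectic four-manifolds}, Duke Math. J. \textbf{121} (2004), 1--34.

\bibitem[OSz05]{OSzLens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\end{thebibliography}

\end{document}
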